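\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\mo}{\mathrm{mo}}
\newcommand{\cg}{\mathcal{G}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\ev}{\mathbf{e}}

\begin{document}
\title[Power sums for Fibonacci and Stern products]
{Power Sums for Fibonacci and Stern Products, in Lowest Terms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
The starting point of this paper is a theorem of Stanley
\cite[Thm.~2.1]{fib}: the sum of the squares of the coefficients of
$\prod_{i=1}^n(1+x^{F_{i+1}})$, where $F_i$ is a Fibonacci number, has
generating function
 $$ \frac{1-2x^2}{1-2x-2x^2+2x^3}. $$
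More generally, fix $k\geq 2$. Let $F^{(k)}_1=\cdots=F^{(k)}_k=1$, and
let each later $F^{(k)}_i$ be the sum of the preceding $k$ terms. Put
$w_i=F^{(k)}_{i+k-1}$ and
 $$ \prod_{i=1}^n(1+tx^{w_i})=\sum_p c_n(p)x^p,\qquad
    J_r^{(k)}(t,x)=\sum_{n\geq 0}\Big(\sum_p c_n(p)^r\Big)x^n. $$
Stanley found $J_2^{(k)}$ \cite[Thm.~5.3]{fib} and stated three
conjectures for larger $r$ \cite[Conj.~5.4--5.6]{fib}. Ekhad and
Zeilberger \cite{ez} computed many individual cases, and Sanna
\cite{sanna} obtained the order of growth of the closely related power
sums of the Fibonacci partition function. For $k=2$, $t=1$ and
$2\leq r\leq 17$, the denominator degrees reported in \cite{fib} are
 \begin{equation}\label{eq:degs}
   3,3,5,5,7,7,9,7,9,9,13,11,13,11,13,13. \end{equation}

We give a formula for $J_r^{(k)}(t,x)$ for all $r$, $k$ and $t$
(Theorem~\ref{thm:det}), and we prove the three conjectures. For
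indeterminate $t$ the formula is in lowest terms. At $t=1$ there is much
cancellation, which we determine exactly (Theorem~\ref{thm:low}): the
reduced denominator has degree $km(r)+1$, where $m(2)=1$, $m(6)=3$, and
otherwise
 \begin{equation}\label{eq:mr}
  m(r)=\begin{cases}\lceil r/3\rceil,& r\text{ odd},\\
      2\lfloor r/6\rfloor+2,& r\text{ even}.\end{cases} \end{equation}
This depends on knowing the least order of a linear recurrence for the
$r$th power sums of the rows of Stern's triangle. Stanley
\cite[\S3]{stern} conjectured its value, and Speyer \cite{speyer} proved
an upper bound $r/3+O(1)$. We prove the conjecture by a $2$-adic
argument (Theorem~\ref{thm:stern}).

The last two sections prove the rationality and congruence conjectures
\cite[Conj.~4.2, 5.1, 6.2, 6.3]{fib}. They also treat the conjecture
that rationality characterizes PV numbers. There our result is partial,
since the case of Salem numbers remains open.

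\section{A $k$-bonacci product}
Let $r\geq 2$, $\tau=t^r$ and $u=t^{k-1}$. Define matrices $M$ and
$M^*$, with rows and columns indexed by $1,\dots,r-1$, by
 $$ M_{ij}=u^i\left(\binom ij+\tau\binom{r-i}{j-i}\right),\qquad
    M^*_{ij}=M_{ij}-u^i\binom rj. $$
Set $N(y)=\det(I-yM)$ and $N^*(y)=\det(I-yM^*)$. As polynomials in
$y,\tau,u$, these do not depend on $k$.

\begin{thm}\label{thm:det}
For all $r,k\geq 2$ we have
 $$ J_r^{(k)}(t,x)=\frac{N(x^k)}{(1-x)N(x^k)-\tau xN^*(x^k)}. $$
If $t$ is an indeterminate, then this fraction is in lowest terms over
$\qq(t)$, and $x^{jk}$ and $x^{jk+1}$ have nonzero coefficients in the
denominator for all $0\leq j\leq r-1$.
\end{thm}

Thus Conjecture~5.6 of \cite{fib} holds with $m=r-1$ and with no smaller
$m$. Its final clause, which concerns $t=1$, is proved in
Section~\ref{sec:low}.

For $r=2$ our proof amounts to the free monoid argument of
\cite[\S5]{fib}, and the next lemma underlies \cite[Lemma~5.2]{fib}.
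Matrix formulas for the individual coefficients at $t=1$ go back to
Berstel \cite{berstel} and to Koc\'abov\'a, Mas\'akov\'a and Pelantov\'a
\cite{kmp}.

\begin{lem}\label{lem:top}
Suppose that $\sum_{i=1}^n d_iw_i=0$, where $d_i\in\{0,\pm1\}$ and
$d_n=-1$. Then $n>k$, $d_{n-1}=\cdots=d_{n-k+1}=1$, and $d_{n-k}\geq 0$.
\end{lem}

\begin{proof}
Let $s_i=w_1+\cdots+w_i$. The recurrence gives $w_i>s_{i-1}$ for
$i\leq k$, so $n>k$. Since $w_{i+2}\geq w_{i+1}+w_i$, induction gives
$s_{i-1}<w_{i+1}$, and hence also $s_{i-1}<2w_i$. Expanding $w_n$ by the
recurrence, we obtain
 $$ \sum_{i=n-k}^{n-1}(1-d_i)w_i=\sum_{i<n-k}d_iw_i
     <\min(w_{n-k+1},2w_{n-k}). $$
The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
Call a sequence $(C_1,\dots,C_n)$ of subsets of $[r]=\{1,\dots,r\}$
\emph{balanced} if $\sum_{i:\,l\in C_i}w_i$ is the same for all
$l\in[r]$. Give it the weight $x^nt^{\sum|C_i|}$. Then
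$J=J_r^{(k)}(t,x)$ is the total weight of all balanced sequences. Below,
$E$ and $E'$ denote nonempty proper subsets of $[r]$, and a bar denotes
complement. Let $B_E$ be the total weight of the balanced sequences
ending in $\overline E$. A final term $\emptyset$ or $[r]$ has no effect
on balance, so
 $$ J=1+(1+\tau)xJ+\sum_E B_E. $$

Consider a balanced sequence ending in $\overline E$, and apply
Lemma~\ref{lem:top} to every pair $l\in E$, $l'\notin E$. We find that
its last $k+1$ terms are $C,E,\dots,E,\overline E$, where
$C\subseteq E$ or $C\supseteq E$. Identify sets with their indicator
vectors. These terms then contribute $w_n[r]+w_{n-k}(C-E)$ to the vector
of $r$ sums. Hence each of the following operations preserves balance in
both directions. Write $y=x^k$.
\begin{itemize}
\item If $C=E$, delete the $k+1$ terms. The weight is divided by
 $\tau xyu^{|E|}$.
\item If $C\subsetneq E$, replace them with the single term
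 $\overline{E'}$, where $E'=E\setminus C$. The weight is divided by
 $yu^{|E|}$, and each $E'\subseteq E$ arises from exactly one $C$.
\item If $C\supsetneq E$, replace them with
 $\overline{E'}=C\setminus E$. The weight is divided by $\tau yu^{|E|}$,
 and each $E'\supseteq E$ arises from exactly one $C$.
\end{itemize}
Therefore
 $$ B_E=yu^{|E|}\Big(\tau xJ+\sum_{E'\subseteq E}B_{E'}
     +\tau\sum_{E'\supseteq E}B_{E'}\Big). $$
By symmetry $B_E$ depends only on $|E|$. Let $\bb$ be the row vector
with entries $\binom ri$ and $\ev$ the column vector with entries $u^i$,
$1\leq i\leq r-1$. Solving the linear system gives
 \begin{equation}\label{eq:gamma}
  \frac1J=1-x\big(1+\tau+\tau\,\Gamma(y)\big),\qquad
  \Gamma(y)=y\,\bb(I-yM)^{-1}\ev. \end{equation}
Since $M^*=M-\ev\bb$, we have $N^*/N=1+\Gamma$. This proves the formula.

Now let $t$ be an indeterminate. Write $M=DK$ with
$D=\mathrm{diag}(u^i)$. Modulo $t$, the matrix $K$ is the lower
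unitriangular matrix $\big(\binom ij\big)$. Expanding in principal
minors, we see that the coefficient of $y^j$ in $N$ is
$\pm u^{j(j+1)/2}(1+O(t))$, and that the coefficient of $y^j$ in $N^*$
is divisible by $u^{j(j+1)/2}$. So $N$ and $N+\tau N^*$ both have $r$
nonzero coefficients, as claimed.

By the Newton polygon, for each $1\leq j\leq r-1$ the matrix $M$ has a
simple eigenvalue $\lambda\in\qq[[t]]$ of the same order as $u^j$. Let
$\psi$ and $\xi$ be right and left eigenvectors for $\lambda$. It
remains to show that $\bb\psi\neq0$ and $\xi\ev\neq0$. For then $\Gamma$
has $r-1$ distinct poles, so $N$ and $N^*$ are coprime.

Scale $\psi$ and $\eta=\xi D$ to have entries in $\qq[[t]]$, not all
divisible by $t$. The following congruences are modulo $t$. From
$u^i(K\psi)_i=\lambda\psi_i$ we get $\psi_i\equiv0$ for $i>j$ and
$(K\psi)_i\equiv0$ for $i<j$. Hence $\psi_i\equiv0$ for all $i\neq j$,
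and $\bb\psi\not\equiv0$. Similarly, $u^i(\eta K)_i=\lambda\eta_i$ gives
$\eta_i\equiv0$ for $i>j$ and $(\eta K)_i\equiv0$ for $i<j$. In terms of
$\pi(z)=\sum_i\eta_iz^i$, this says that
$\pi(z+1)\equiv\pi(1)+\eta_jz^j$. As $\pi(0)=0$ and $\pi\not\equiv0$, we
have $\eta_j\not\equiv0$. Setting $z=-1$ now gives
$\xi\ev=\pi(1)\not\equiv0$.
\end{proof}

\begin{ex}
For $r=3$ we get
 $$ N=1-u(1+u)(1+\tau)y+u^3(1-\tau)^2y^2,\qquad N^*=N+3u(1+u)y. $$
This proves the formula conjectured in \cite{ez}. It is also
Conjecture~5.4 of \cite{fib}, except that the coefficient of $x^{2k+1}$
in the denominator, namely $-u^3(1+\tau)(1-\tau)^2$, is misprinted there
with the opposite sign.
\end{ex}

\section{Stern's triangle}
Let $u_r(n)$ be the sum of the $r$th powers of the coefficients of
$\prod_{i=0}^{n-1}(1+x^{2^i}+x^{2^{i+1}})$, and let
$U_r(y)=\sum_{n\geq 0}u_r(n)y^n$. Write $\mo(r)$ for the degree of the
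reduced denominator of $U_r$. This is the least order of a linear
recurrence satisfied by $u_r(n)$ for large $n$.

We use the setting of Speyer \cite{speyer}. Let $V$ be the space of real
binary forms $f$ of degree $r$ with $f(a,b)=f(b,a)$, and define
$\Phi\colon V\to V$ by
 $$ \Phi f(a,b)=f(a+b,b)+f(a,a+b). $$
Put $v=a^r+b^r$. Consecutive entries $a,b$ in a row of Stern's triangle
become $a,a+b,b$ in the next row, and it follows that
$u_r(n)=(\Phi^nv)(1,0)$. Give the forms the inner product in which the
monomials $a^ib^{r-i}$ are orthogonal with squared length $1/\binom ri$.
Speyer observed that $\Phi$ is then self-adjoint. Since
$\langle f,v\rangle=2f(1,0)$ for $f\in V$, we have
 \begin{equation}\label{eq:spec}
  U_r(y)=\sum_\lambda\frac{\omega_\lambda}{1-\lambda y}, \end{equation}
summed over the distinct eigenvalues of $\Phi$. Here
$\omega_\lambda\geq0$, and $\omega_\lambda>0$ if and only if some
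eigenvector for $\lambda$ is nonzero at $(1,0)$.

Call $\lambda$ \emph{ordinary} if $r$ is odd and $\lambda\neq0$, or if
$r$ is even and $\lambda\neq\pm1$.

\begin{thm}\label{thm:stern}
Let $r\geq2$. Every ordinary eigenvalue $\lambda$ of $\Phi$ is simple
and has $\omega_\lambda>0$. Moreover $\mo(2)=2$, $\mo(6)=4$, and
otherwise
 $$ \mo(r)=\begin{cases}\lceil r/3\rceil,& r\text{ odd},\\
      2\lfloor r/6\rfloor+3,& r\text{ even}.\end{cases} $$
\end{thm}

Both the simplicity and the value of $\mo(r)$ were conjectured in
\cite[\S3]{stern}. The heart of the proof is the following result.

\begin{prop}\label{prop:key}
If $\Phi f=\lambda f$, where $\lambda$ is ordinary and $f(1,0)=0$, then
$f=0$.
\end{prop}

We begin by changing variables. For forms $g(p,q)$ of degree $r$, define
 $$ Ag(p,q)=g(p,q+2p),\qquad \sigma g(p,q)=g(q,p),\qquad
    \Lambda=A+A^{-1}-2, $$
and put $A'=\sigma A\sigma$ and $\Lambda'=\sigma\Lambda\sigma$.

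\begin{lem}\label{lem:eq}
Let $\Phi f=\lambda f$ with $f\neq0$, and set $Z(p,q)=f(p+q,p-q)$.
\begin{enumerate}
\item[(a)] If $r$ is odd and $\lambda\neq0$, then
 \begin{equation}\label{eq:odd}
  \big((\lambda-1)^2-\lambda\Lambda\big)Z=(A-A^{-1})\sigma Z.
 \end{equation}
\item[(b)] If $r$ is even, then $\lambda\neq0$. With
 $H=\lambda Z+\sigma Z$ and $\nu=\lambda+2/\lambda-2$, we have
 \begin{equation}\label{eq:even} \nu H=\sigma H+\Lambda H. \end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
Note that $Z$ is even in $q$, so $\sigma Z$ has the parity of $r$ in
$q$. Let $\varphi_\pm(p,q)=f(p\pm q,2p)$. Evaluating $\Phi f=\lambda f$
at $(p+q,p-q)$ and at $(p+q,2p)$ gives
 $$ \lambda Z=\varphi_++\varphi_-,\qquad
    (\lambda-A)\varphi_+=A\sigma Z. $$
Replacing $q$ with $-q$ in the second equation gives
$(\lambda-A^{-1})\varphi_-=(-1)^rA^{-1}\sigma Z$. Apply
$(\lambda-A)(\lambda-A^{-1})=(\lambda-1)^2-\lambda\Lambda$ to the first
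equation. We obtain
 $$ \lambda\big((\lambda-1)^2-\lambda\Lambda\big)Z=
   \big(\lambda A-1+(-1)^r(\lambda A^{-1}-1)\big)\sigma Z. $$
For odd $r$ this is (a). For even $r$ it rules out $\lambda=0$, and it
can be rewritten as
$\lambda\Lambda H=\lambda(\lambda-1)^2Z-2(\lambda-1)\sigma Z$. The
right-hand side equals $\lambda(\nu H-\sigma H)$.
\end{proof}

Now let the coefficients of our forms lie in $\overline{\qq}_2$, with
absolute value normalized by $|2|=1/2$. We need two ultrametric norms.
The first, $|g|_0$, is the largest absolute value of a coefficient of
$g$. For the second, identify $g$ with the polynomial $g(1,2z)$, and for
any polynomial in $z$ set
 $$ \Big\|\sum_n c_n\binom zn\Big\|=\max_n|c_n|\rho^n,\qquad
    \rho=2^{3/4}. $$

\begin{lem}\label{lem:norm}
\begin{enumerate}
\item[(a)] The operators $A-A^{-1}$ and $\Lambda$ have norm at most
 $2^{-3/2}$, and $\|\Lambda'\|\leq2^{-5/2}$.
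\item[(b)] If $g$ is even in $q$ and $g(1,0)=0$, then
 $$ \|g\|\leq2^{7/4}\|\Lambda g\|,\qquad
    \|(A'-A'^{-1})g\|\leq2^{-3/4}\|\Lambda g\|. $$
\end{enumerate}
\end{lem}

\begin{proof}
(a) The operator $A$ is the shift $z\mapsto z+1$. So $\Delta=A-1$ sends
$\binom zn$ to $\binom z{n-1}$ and has norm at most $\rho^{-1}$, and $A$
is an isometry. The first two bounds follow from
$A-A^{-1}=A^{-1}(2\Delta+\Delta^2)$ and $\Lambda=A^{-1}\Delta^2$.

We have $A'=\exp X$, where $X=2q\,\partial/\partial p$ is nilpotent. In
the variable $z$,
 $$ X=4rz-4z^2\frac d{dz}. $$
The series $d/dz=\log(1+\Delta)$ gives
$\|d/dz\|\leq\max_{j\geq1}\rho^{-j}/|j|=2^{-1/2}$. Multiplication by $z$
and multiplication by $z^2$ both have norm at most $\rho$, because
 \begin{align*}
  z\tbinom zn&=n\tbinom zn+(n+1)\tbinom z{n+1},\\
  z^2\tbinom zn&=n^2\tbinom zn+(n+1)(2n+1)\tbinom z{n+1}
     +(n+1)(n+2)\tbinom z{n+2},
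 \end{align*}
and the last coefficient is even. Hence $\|X\|\leq2^{-5/4}$. Since
$|1/j!|\leq2^{j-1}$, we get $\|X^jg/j!\|\leq\|Xg\|$ for all $j\geq1$.
Thus $\|A'-1\|\leq2^{-5/4}$ and $A'$ is an isometry, so
$\Lambda'=A'^{-1}(A'-1)^2$ has norm at most $2^{-5/2}$. We also get
 \begin{equation}\label{eq:sinh}
  \|(A'-A'^{-1})g\|=\Big\|2\sum_{j\text{ odd}}\frac{X^jg}{j!}\Big\|
   \leq\frac12\|Xg\|. \end{equation}

(b) Write $g=c_1z+g_2$ with $g_2=\sum_{n\geq2}c_n\binom zn$, and let
 $$ \varepsilon=\|\Lambda g\|=\|\Delta^2g\|
    =\max_{n\geq2}|c_n|\rho^{n-2}. $$
Then $\|g_2\|=2^{3/2}\varepsilon$. Equating the values of $g$ at $z=1$
and $z=-1$ gives $2c_1=\sum_{n\geq2}(-1)^nc_n$, so
$|c_1|\leq2\varepsilon$. Hence $\|g\|\leq2^{7/4}\varepsilon$. Next,
$Xz=4(r-1)z^2$ and $\|z^2\|=\rho$. Therefore
$\|c_1Xz\|\leq2^{-1/4}\varepsilon$, while
$\|Xg_2\|\leq2^{1/4}\varepsilon$. Now use \eqref{eq:sinh}.
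\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Suppose that $f\neq0$. The operator $\Phi$ has an integer matrix, so
$\lambda$ is an algebraic integer and we may take $f$ to have algebraic
coefficients. Fix an embedding of $\overline\qq$ in $\overline\qq_2$.
Evaluating $\Phi f=\lambda f$ at $(1,0)$ and at $(1,-1)$ gives
$f(1,1)=f(1,-1)=0$. That is, $Z(1,0)=Z(0,1)=0$. By the binomial theorem,
on forms with integer coefficients we have
 \begin{equation}\label{eq:cong}
  \Lambda\equiv0\pmod 8,\qquad
  A-A^{-1}\equiv4p\frac{\partial}{\partial q}\pmod{16}. \end{equation}

\emph{Let $r$ be odd.} Only odd powers of $q$ occur in $\sigma Z$, so
\eqref{eq:cong} gives $|(A-A^{-1})\sigma Z|_0=\frac14|Z|_0$ and
$|\lambda\Lambda Z|_0\leq\frac18|Z|_0$. It follows from \eqref{eq:odd}
that $|\lambda-1|^2=\frac14$, and so $|\lambda|=1$. Put
$\varepsilon=\|\Lambda Z\|$. Applying $\sigma$ to \eqref{eq:odd} gives
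 $$ \big((\lambda-1)^2-\lambda\Lambda'\big)\sigma Z=(A'-A'^{-1})Z. $$
Since $\|\Lambda'\|<\frac14$, Lemma~\ref{lem:norm} shows that
 $$ \|\sigma Z\|=4\|(A'-A'^{-1})Z\|\leq2^{5/4}\varepsilon. $$
Returning to \eqref{eq:odd}, we find that
 $$ \varepsilon\leq\max\big(2^{-2}\|Z\|,\ 2^{-3/2}\|\sigma Z\|\big)
    \leq2^{-1/4}\varepsilon. $$
So $\varepsilon=0$. Then $Z=0$ by Lemma~\ref{lem:norm}(b), a
contradiction.

\emph{Let $r$ be even.} The form $H$ is even in $q$ and vanishes at
$(1,0)$. It is nonzero, since $\lambda H-\sigma H=(\lambda^2-1)Z$.
Equation \eqref{eq:even} and its image under $\sigma$ combine to give
 \begin{equation}\label{eq:even2}
  (\nu^2-1)H=\nu\Lambda H+\Lambda'\sigma H. \end{equation}
Taking $|\cdot|_0$ in \eqref{eq:even} and \eqref{eq:even2}, we get
$|\nu|=1$ and $|\nu^2-1|\leq\frac18$. Then \eqref{eq:even} gives
$\|\sigma H\|\leq\|H\|$. By \eqref{eq:even2} and Lemma~\ref{lem:norm},
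 $$ \|\Lambda H\|\leq2^{-5/2}\|H\|\leq2^{-3/4}\|\Lambda H\|. $$
Hence $\Lambda H=0$ and $H=0$, again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stern}]
By Proposition~\ref{prop:key}, evaluation at $(1,0)$ is injective on
each ordinary eigenspace. This proves the first assertion. It remains to
count the ordinary eigenvalues and to examine the others. The symmetries
that we use for this are those of \cite{speyer}.

Put $c=-a-b$, and let $\mathfrak S_3$ act on forms by permuting $a,b,c$.
The invariants are freely generated by $e_2=a^2+ab+b^2$ and $e_3=abc$.
Write $\tilde f(a,b)=f(a,-b)$. For $f\in V$ we have
 \begin{equation}\label{eq:tilde}
  \Phi f(a,b)=\tilde f(b,c)+\tilde f(a,c). \end{equation}

\emph{Let $r$ be odd.} The map $f\mapsto\tilde f$ takes $V$ onto the
antisymmetric forms. By \eqref{eq:tilde}, $\Phi f=0$ if and only if
$\tilde f$ is alternating under $\mathfrak S_3$, that is, if and only if
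$\tilde f$ is $(a-b)(b-c)(c-a)$ times an invariant of degree $r-3$. Thus
$\dim\ker\Phi=\lfloor(r+3)/6\rfloor$, and the number of ordinary
eigenvalues is
 $$ \frac{r+1}2-\left\lfloor\frac{r+3}6\right\rfloor
    =\left\lceil\frac r3\right\rceil. $$
This is $\mo(r)$ by \eqref{eq:spec}. The invariant $e_2^{(r-3)/2}$ shows
that $\omega_0>0$, which we will need later.

\emph{Let $r$ be even.} Now $f\mapsto\tilde f$ is an orthogonal
involution of $V$. Let $W\subseteq V$ be the space of invariants, which
has dimension $\lfloor r/6\rfloor+1$. We have $W\cap\widetilde W=0$.
Indeed, if $F$ lies in both, then $F(z,1)$ is invariant under
$z\mapsto-1-z$ and $z\mapsto1-z$, so it is constant. Thus $F$ is a
multiple of $b^r$, and $F=0$ by symmetry. Put $Y=W\oplus\widetilde W$.

By \eqref{eq:tilde}, $\Phi f+\tilde f\in W$ for all $f\in V$, and
$\Phi\tilde F=2F$ for $F\in W$. So $Y$ is stable under $\Phi$, and
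$\Phi^2=1$ on $V/Y$. Hence all ordinary eigenvectors lie in $Y$. Suppose
next that $\Phi f=\lambda f$ with $\lambda=\pm1$. Then
$\lambda f+\tilde f\in W\cap\widetilde W$, so $\tilde f=-\lambda f$. For
$F\in W$ it follows that
 $$ \lambda\langle f,\tilde F\rangle=\langle f,\Phi\tilde F\rangle
    =2\langle f,F\rangle=-2\lambda\langle f,\tilde F\rangle, $$
so $f\perp Y$. Thus $Y$ is the span of the ordinary eigenvectors, and
there are exactly $2\lfloor r/6\rfloor+2$ ordinary eigenvalues. None of
them is $0$, by Lemma~\ref{lem:eq}(b).

Since $\tilde v=v$, while $\tilde f=-f$ when $\lambda=1$, we have
$\omega_1=0$. So $\omega_{-1}=0$ if and only if $v\in Y$, that is, if
and only if $v=F+\tilde F$ for some $F\in W$. For $r=2$ and $r=6$ we can
take $2F=e_2$ and $2F=e_2^3-6e_3^2$. Conversely, suppose that $F$
exists. Then $G(z)=F(-z,1)=F(z-1,1)$ satisfies $G(z+1)+G(z)=z^r+1$. Hence
$2G-1$ is the Euler polynomial of degree $r$. Its coefficients of
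$z^{r-1}$ and $z$ are $-r/2$ and $2(1-2^r)B_r$, where $B_r$ is a
Bernoulli number. These must be equal, since $F$ is symmetric. For $r=4$
they are $-2$ and $1$. For $r\geq8$ the standard bound
$|B_r|>2\,r!/(2\pi)^r$ gives $2(2^r-1)|B_r|>2\,r!/\pi^r>r/2$. So
$\omega_{-1}>0$ unless $r=2$ or $r=6$, and the theorem follows from
\eqref{eq:spec}.
\end{proof}

\textsc{Note.} The proof determines the total multiplicity of the
eigenvalues that are not ordinary, and it equals Speyer's lower bound.
So all of his lower bounds for the symmetric operator are equalities.
For odd $r$, the equation $|\lambda-1|^2=\frac14$ was obtained without
using $f(1,0)=0$, so $1$ is not an eigenvalue. This completes the proof
of both conjectures in \cite[\S3]{stern}.

\section{The case $t=1$}\label{sec:low}
We can now express the $k$-bonacci power sums in terms of Stern's
triangle, and reduce them to lowest terms.

\begin{thm}\label{thm:low}
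Let $r,k\geq2$ and $y=x^k$. Then
 \begin{equation}\label{eq:link}
  \frac1{J_r^{(k)}(1,x)}=1-\frac x{2y}\left(1+y-\frac1{U_r(y)}\right).
 \end{equation}
In lowest terms,
 $$ J_r^{(k)}(1,x)=\frac{P_r(x^k)}{P_r(x^k)-xQ_r(x^k)}, $$
where $P_r$ is the reduced numerator of $U_r$, and $Q_r$ is a polynomial
independent of $k$. Both $P_r$ and $Q_r$ have degree exactly $m(r)$, the
number defined in the Introduction.
\end{thm}

\begin{proof}
Set $t=1$. Then
 $$ \Phi v=3v+2\sum_{j=1}^{r-1}\binom rja^jb^{r-j}, $$
and the formula defining $\Phi$ sends $a^ib^{r-i}$ to
$v+\sum_jM_{ij}a^jb^{r-j}$ for $0<i<r$. Write
$\Phi^nv=u_r(n)v+\sum_{j=1}^{r-1}s_j(n)a^jb^{r-j}$. The row vector
$s(n)$ satisfies $s(0)=0$ and
 $$ u_r(n+1)=3u_r(n)+s(n)\ev,\qquad s(n+1)=2u_r(n)\bb+s(n)M. $$
Hence $1/U_r=1-y(3+2\Gamma)$. Eliminating $\Gamma$ from \eqref{eq:gamma}
gives \eqref{eq:link}.

Write $U_r=P_r/D_r$ in lowest terms, with $P_r(0)=D_r(0)=1$, and put
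 $$ Q_r=\frac{(1+y)P_r-D_r}{2y}. $$
This polynomial is coprime to $P_r$. So the stated fraction, which
follows from \eqref{eq:link}, is in lowest terms.

If $r$ is odd, then $\deg D_r=\mo(r)=m(r)$ and
$U_r(\infty)=\omega_0\neq0$. Hence $\deg P_r=\deg Q_r=m(r)$.

If $r$ is even, then $\deg D_r=m(r)+1$ and $\Phi$ is invertible.
Evaluating $\Phi f=v$ at $(1,-1)$ shows that $(\Phi^{-1}v)(1,0)=1$.
Therefore
 $$ \lim_{y\to\infty}yU_r(y)=-\sum_\lambda\frac{\omega_\lambda}\lambda
    =-1. $$
So $yP_r$ and $-D_r$ have the same leading term, and again
$\deg P_r=\deg Q_r=m(r)$.
\end{proof}

The numbers $2m(r)+1$ reproduce \eqref{eq:degs}. For $k=2$ we see that
the denominator always has odd degree and that the numerator is its even
part. Since $P_r$ and $Q_r$ do not depend on $k$, Conjecture~5.5 of
\cite{fib} follows from its case $k=2$, which was established by Ekhad
and Zeilberger (see \cite[(4.1)]{fib}). Finally,
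$(N+N^*)/N=Q_r/P_r$ at $t=1$, so $N+N^*$ and $N$ have equal degrees
there. This is the last clause of \cite[Conj.~5.6]{fib}.

\section{Other recurrences}
Fix a linear recurrence with constant integer coefficients and monic
characteristic polynomial $\chi$. Let $\cg$ be a finite set of sequences
$g(0),g(1),\dots$ of nonnegative integers satisfying it. Given a complex
polynomial $P$ and complex numbers $a_g$, we now write
 \begin{equation}\label{eq:gen}
  P(x)\prod_{i=0}^{n-1}\Big(\sum_{g\in\cg}a_gx^{g(i)}\Big)
   =\sum_pc_n(p)x^p. \end{equation}
For a nonzero vector $\alpha=(\alpha_0,\dots,\alpha_l)$ of nonnegative
integers, let
$v_\alpha(n)=\sum_{p\geq0}c_n(p)^{\alpha_0}\cdots c_n(p+l)^{\alpha_l}$.

Following a conjecture of Ekhad and Zeilberger \cite{ez} about their
algorithm, Stanley \cite[\S5]{fib} conjectured that these sequences have
rational generating functions exactly when the largest zero of $\chi$ is
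a PV number. We prove sufficiency when $\chi$ is irreducible, and show
that it can fail otherwise. We prove necessity for sequences with a
dominant root that is not a Salem number.

\begin{thm}\label{thm:pv}
If $\chi$ is the minimal polynomial of a PV number $\beta$, then
$\sum_nv_\alpha(n)x^n$ is rational.
\end{thm}

Conjectures~4.2 and 5.1 of \cite{fib} are the case
$\chi=x^k-x^{k-1}-\cdots-1$. The tool is the standard carry automaton
for PV numbers, as in Frougny \cite{frougny}.

\begin{lem}\label{lem:reg}
Let $\chi$ be as in Theorem~\ref{thm:pv}, let $\mathcal D$ be a finite
set of integer solutions of the recurrence, and let $e\in\zz$. The words
$\delta_{n-1}\cdots\delta_0$ over $\mathcal D$ with
$\sum_i\delta_i(i)=e$ form a regular language.
\end{lem}

\begin{proof}
Let $S$ be the shift on sequences. Read the word from the left, with
states $s_n=0$ and $s_j=Ss_{j+1}+\delta_j$, and accept if $s_0(0)=e$. We
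must show that only finitely many states occur along accepted words.
Write $s_j(i)=\sum_\gamma s_j^\gamma\gamma^i$, summed over the zeros of
$\chi$. For $\gamma\neq\beta$ the numbers $s_j^\gamma$ are bounded,
since $|\gamma|<1$. Along an accepted word,
$s_j(j)=e-\sum_{i<j}\delta_i(i)=O(\beta^j)$, so $s_j^\beta$ is bounded
too. Hence the integers $s_j(0),\dots,s_j(\deg\chi-1)$, which determine
$s_j$, are bounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pv}]
By Lemma~\ref{lem:reg} and the transfer-matrix method,
$n\mapsto c_n(p)$ has a rational generating function for fixed $p$. We
may therefore extend the sum defining $v_\alpha(n)$ to all $p\in\zz$, as
this adds only finitely many products of such sequences. Let
$r=\sum\alpha_i$ and expand. For each choice of $r$ terms of $P$, we get
a weighted count of the words of length $n$ over $\cg^r$ that satisfy
$r-1$ conditions of the type in Lemma~\ref{lem:reg}. These words form a
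regular language, and the weight of a word is a product over its
letters. The transfer-matrix method applies again.
\end{proof}

\begin{ex}
The sequence $f_i=2^i+1$ has $\chi=(x-1)(x-2)$, whose largest zero is a
PV number. (Ekhad and Zeilberger suspected that this sequence behaves
badly; see also \cite{tx}.) Up to a power of $x$, the product
$\prod_{i<n}(x^{f_i}+x^{f_{i+1}})(x^{f_{i+1}}+x^{2f_i})$ equals
$(1+x)^n(1+x+\cdots+x^{2^n-1})$. Hence
 $$ v_2(n)=\sum_j\binom{2n}{n+j}(2^n-|j|)=8^n-n\binom{2n}n, $$
whose generating function is not rational.
\end{ex}

\begin{thm}\label{thm:nonpv}
Let $f_0,f_1,\dots$ be positive integers with $f_{i+1}/f_i\to\beta$,
where $\beta$ is algebraic and has a conjugate $\gamma$ with
$1<|\gamma|<\beta$. Let $v_2(n)$ be the sum of the squares of the
coefficients of
 $$ \prod_{i=0}^{n-1}\big(1+x^{f_i}+x^{2f_i}+\cdots+x^{(h-1)f_i}\big). $$
If $h$ is sufficiently large, then $v_2(n)^{1/n}\to h^2/\beta$, and
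$\sum_nv_2(n)x^n$ is not rational.
\end{thm}

The hypothesis holds for every positive integer linear recurrent
sequence whose dominant root $\beta>1$ is neither a PV number nor a
Salem number.

The proof uses two known results. Let $a_0,a_1,\dots$ be independent and
uniform on $\{0,\dots,h-1\}$, and let $\mu$ be the law of
$\sum_ia_i\beta^{-i}$. For a discrete measure, write $\|\cdot\|_2^2$ for
the sum of the squares of its masses. Let $\mu^{(\ell)}$ be obtained
from $\mu$ by moving the mass of each dyadic interval of length
$2^{-\ell}$ to its left endpoint. First, by Peres and Solomyak
\cite{ps}, $\|\mu^{(\ell)}\|_2^2=2^{-\kappa\ell+o(\ell)}$ for some
$\kappa\leq1$. Second, we have the following theorem of Shmerkin
\cite{sh}, \cite[Thm.~3.2]{shs}, which needs no separation hypothesis.

\begin{quote}
Suppose that $\kappa<1$. For each $\theta>0$ there is an $\epsilon>0$
such that, for large $\ell$, every probability measure $\nu$ on
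$2^{-\ell}\zz\cap[0,1)$ with $\|\nu\|_2^2\leq2^{-\theta\ell}$ satisfies
$\|\nu*\mu^{(\ell)}\|_2^2\leq2^{-\epsilon\ell}\|\mu^{(\ell)}\|_2^2$.
\end{quote}

\begin{proof}[Proof of Theorem~\ref{thm:nonpv}]
Let $d_i=a_i-a_i'$, where $(a_i')$ is an independent copy of $(a_i)$.
Let $\mu_n$ be the law of $\sum_{i<n}a_i\beta^{-i}$.

\emph{Step 1: $\|\mu_n\|_2^2=O(\beta^{-n})$ if $h$ is large.} The
left-hand side is the probability that $\sum_{i<n}d_i\beta^i=0$. This
event implies that
 \begin{equation}\label{eq:blk}
  \Big|\sum_{j\leq i<n}d_i\xi^{i-j}\Big|\leq\frac h{|\xi|-1}
 \end{equation}
for all $j$ and for $\xi=\beta,\gamma$. Let $L\geq2$ and $j+L\leq n$.
Fix all digits of index at least $j$ except $a=a_{j+L-1}$ and
$a^*=a_{j+L-2}$. Then \eqref{eq:blk} confines $a\xi+a^*$ to a disc of
radius $O(h|\xi|^{-L})$. Subtracting the two conditions confines $a$ to
an interval of length $O(h|\gamma|^{-L})$. Given $a$, the digit $a^*$ is
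confined to an interval of length $O(h\beta^{-L})$. So if
$h\geq\beta^L$, the conditional probability of \eqref{eq:blk} is at most
$C(\beta|\gamma|)^{-L}$, where $C$ depends only on $\beta$ and $\gamma$.
Choose $L$ with $|\gamma|^L\geq C$, and apply this bound to
$j=n-L,n-2L,\dots$ in turn.

\emph{Step 2: $\kappa=1$.} Here we follow Shmerkin's argument
\cite[\S3.2]{shs}. Suppose that $\kappa<1$. By Liouville's inequality
there is an integer $R\geq1$ such that distinct atoms of $\mu_n$ are at
least $\beta^{-(R+1)n}$ apart. Choose $\ell$ with
$2^{-\ell}\asymp\beta^{-Rn}$, and divide the line into intervals $I$ of
length $\beta^{-n}$. When $\mu_n(I)>0$, let $\nu_I$ be the normalized
restriction of $\mu_n$ to $I$, rescaled to $[0,1)$ and discretized at
scale $2^{-\ell}$. Discretization merges only boundedly many atoms at a
time, so Step~1 gives
$\sum_I\mu_n(I)^2\|\nu_I\|_2^2=O(\beta^{-n})$.

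Now $\mu$ is the convolution of $\mu_n$ with a copy of $\mu$ scaled by
$\beta^{-n}$. Looking at the scales $\beta^{-n}$ and $\beta^{-(R+1)n}$,
we get
 \begin{gather}
  \sum_I\mu_n(I)^2=\beta^{-\kappa n+o(n)},\label{eq:sc1}\\
  \beta^{-\kappa(R+1)n+o(n)}\leq
   \sum_I\mu_n(I)^2\|\nu_I*\mu^{(\ell)}\|_2^2.\label{eq:sc2}
 \end{gather}
Take $\theta=(1-\kappa)/(2R)$. The intervals with
$\|\nu_I\|_2^2>2^{-\theta\ell}$ contribute $O(\beta^{-(1+\kappa)n/2})$ to
\eqref{eq:sc1}. For these we use
$\|\nu_I*\mu^{(\ell)}\|_2\leq\|\mu^{(\ell)}\|_2$, and for the others we
use Shmerkin's theorem. The right-hand side of \eqref{eq:sc2} is then at
most
 $$ \beta^{-\kappa Rn+o(n)}\big(\beta^{-(1+\kappa)n/2}
    +\beta^{-\kappa n-\epsilon Rn}\big), $$
a contradiction.

\emph{Step 3: the growth of $v_2(n)$.} The probability that
$\sum_{i<n}d_if_i=0$ is $h^{-2n}v_2(n)$. This event implies that
 \begin{equation}\label{eq:blk2}
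  \Big|\sum_{j\leq i<n}d_if_i/f_j\Big|\leq C' \end{equation}
for all $j$, with $C'$ independent of $j$ and $n$. Fix $L$, and let $j$
be large in terms of $L$, with $j+L\leq n$. Then
$\sum_{i<L}d_{j+i}f_{j+i}/f_j$ differs from $\sum_{i<L}d_{j+i}\beta^i$
by at most $1$. So, given the digits of index at least $j+L$, the
inequality \eqref{eq:blk2} confines the latter sum to an interval of
length $2C'+2$. By \eqref{eq:sc1} with $\kappa=1$ and the
Cauchy--Schwarz inequality, this has probability at most
$\beta^{-L+o(L)}$. Apply this to $j=n-L,n-2L,\dots$, and then let
$L\to\infty$. We get $\limsup v_2(n)^{1/n}\leq h^2/\beta$. Conversely,
the product has $\beta^{n+o(n)}$ coefficients with sum $h^n$, so
$v_2(n)\geq h^{2n}\beta^{-n+o(n)}$.

\emph{Step 4: irrationality.} The series $\sum v_2(n)x^n$ has
nonnegative integer coefficients and radius of convergence $\beta/h^2$.
If it were rational, then $\beta/h^2$ would be a pole by Pringsheim's
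theorem. The conjugate $\gamma/h^2$ would then be a pole of smaller
absolute value, which is impossible.
\end{proof}

\textsc{Note.} We do not know how to treat Salem numbers. Step~1 needs
$|\gamma|>1$, and the conclusion of Step~2 is known to fail for some
quartic Salem Bernoulli convolutions \cite{cfmz}.

\section{Congruence properties}
Let $H^{(k)}_{m,a}(x)$ be the generating function for the number of
coefficients of $\prod_{i=1}^n(1+x^{w_i})$ that are congruent to $a$
modulo $m$. The following theorem proves Conjectures~6.2 and 6.3 of
\cite{fib}.

\begin{thm}
\begin{enumerate}
\item[(a)] The series $H^{(k)}_{m,a}(x)$ is rational.
\item[(b)] We have
 $$ H^{(k)}_{2,1}(x)=\frac{1+2x^k}{1-2x+2x^k-2x^{k+1}}. $$
\end{enumerate}
\end{thm}

\begin{proof}
(a) The \emph{value} of a binary word $a_n\cdots a_1$ is $\sum a_iw_i$.
By Lemma~\ref{lem:reg}, a deterministic finite automaton recognizes the
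pairs of words of equal length and equal value. Hence the words that are
lexicographically least among those of their length and value form a
regular language. For a given word, the number of words of the same
length and value is a number of accepting paths in this automaton. Its
residue modulo $m$ is computed by another finite automaton, whose states
are the vectors of path counts modulo $m$. So for $a\not\equiv0$ we are
counting the words of length $n$ in a regular language. For $a\equiv0$,
subtract the other counts from $1+w_1+\cdots+w_n$.

(b) Let $R_r(y)$ be the value of $N^*/N$ at $\tau=1$, $u=-1$. Thus
$R_2=1/(1+2y)$. Zhao \cite{zhao} proved that the coefficients of
$\prod_{i=1}^n(1-x^{F_{i+1}})$ are $0$ or $\pm1$. So
$J^{(2)}_r(-1,x)$ is the same for all even $r$, and
Theorem~\ref{thm:det} shows that $R_r=R_2$ for all even $r$.

Now take $t=e^{\pi i/(k-1)}$, and let $r$ be a positive multiple of
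$2(k-1)$. Then $\tau=1$ and $u=-1$, so
 \begin{equation}\label{eq:par}
  J_r^{(k)}(t,x)=\frac1{1-x-xR_2(x^k)}
   =\frac{1+2x^k}{1-2x+2x^k-2x^{k+1}}. \end{equation}
Lemma~\ref{lem:top} and induction show that the numbers of 1's in two
words of equal value are congruent modulo $k-1$. So each coefficient of
$\prod(1+tx^{w_i})$ is a power of $t$ times an integer $z$, which has
the parity of the corresponding coefficient of $\prod(1+x^{w_i})$. Its
$r$th power is $z^r$. Comparing \eqref{eq:par} for $r$ and $2r$ gives
$\sum z^r=\sum z^{2r}$, so every $z$ is $0$ or $\pm1$. Hence
\eqref{eq:par} counts the odd coefficients.
\end{proof}

\end{document}
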